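# The Hilton–Milner theorem for vector spaces in dimension n = 2k

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hilton–Milner problem for $t$-intersecting families of $k$-subspaces of $\mathbb F_q^n$ has been solved for $n\ge 2k+1$. We treat the remaining dimension $n=2k$. For $t=1$ we determine the maximum and all extremal families for every $q$ and every $k\ge4$. For $t\ge2$ we do the same for all but finitely many triples $(q,k,t)$, and we prove a stability theorem.

## 1. Introduction

Let $V$ be an $n$-dimensional vector space over $\mathbb F_q$. We write ${V\brack k}$ for the set of its $k$-subspaces, ${a\brack b}$ for the Gaussian coefficient, and $[a]={a\brack 1}$. A family of subspaces is *$t$-intersecting* if any two members meet in dimension at least $t$. Throughout, $t\ge1$ and
$$s=k-t\ge 2 .$$

A *star* is the family of all $k$-subspaces containing a fixed $t$-subspace. For $n\ge2k$, stars are $t$-intersecting families of maximum size [8, 9]. The Hilton–Milner problem asks for the largest $t$-intersecting families that are not contained in one of maximum size. The relevant constructions are
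$$\mathcal H(X,M)=\Big\{F\in{V\brack k}: X\subseteq F,\ \dim(F\cap M)\ge t+1\Big\}\cup{M\brack k},$$
where $X\subset M$, $\dim X=t$ and $\dim M=k+1$, and
$$\mathcal A_j(Z)=\Big\{F\in{V\brack k}:\dim (F\cap Z)\ge t+j\Big\},\qquad \dim Z=t+2j .$$

### Previous results

Blokhuis et al. [1] solved the problem for $t=1$ and $n\ge2k+1$, except when $(n,q)=(2k+1,2)$. That case was settled by Wang, Xu and Zhang [17].

For general $t$, Cao, Lv, Wang and Zhou [4] proved that $\mathcal H$ or $\mathcal A_1$ is extremal when $n\ge 2k+t+\min\{4,2t\}$. D'haeseleer [6] obtained similar results independently. After improvements by Wang–Xu–Yang and Wang–Yang (see [14]), Liu, Lv, Wang and Wen [14] proved this for all $n\ge 2k+1$. Since $n<2k$ reduces to $n>2k$ by duality, only $n=2k$ remains.

For $n=2k$, large maximal families have been described when $k=3$ [2, 5], and more generally when $s=2$ [7]. For $t=1$ and larger $k$, Blokhuis, Brouwer and Szőnyi [2] and Ihringer [10] proved upper bounds that are not exact. Ihringer's bound is asymptotically sharp as $q\to\infty$. Ihringer and Kupavskii [11] call the exact result for $n=2k$ "one of the most interesting open problems in this area".

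### New results

From now on $V=\mathbb F_q^{2k}$, with the standard bilinear form. For $k$-subspaces we have $\dim(F^\perp\cap G^\perp)=\dim(F\cap G)$. Hence the *dual* $\mathcal F^\perp=\{F^\perp:F\in\mathcal F\}$ of a $t$-intersecting family is $t$-intersecting. Note that $\mathcal A_j(Z)^\perp=\mathcal A_{s-j}(Z^\perp)$.

A *dual star* consists of all $k$-subspaces of a $(2k-t)$-subspace. The families of maximum size are exactly the stars and the dual stars [16]. We call a family *strongly non-trivial* if it lies in no star and no dual star. The families $\mathcal H$ and $\mathcal A_1$ are strongly non-trivial, and by [4] their sizes are
$$h_{\mathcal H}={k+s\brack s}-q^{s(s+1)}{k-1\brack s}+q^{s+1}[t],\qquad h_{\mathcal A}=[t+2]{k+s-1\brack s-1}-q[t+1]{k+s-2\brack s-2}.$$
Put $h=\max\{h_{\mathcal H},h_{\mathcal A}\}$. By [4, §2.2], $h=h_{\mathcal H}$ if $k\ge2t+2$, and $h=h_{\mathcal A}$ otherwise.

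**Theorem 1.** *Let $q$ be any prime power, $k\ge4$ and $t=1$. Every strongly non-trivial intersecting family $\mathcal F\subseteq{V\brack k}$ satisfies*
$$|\mathcal F|\le{2k-1\brack k-1}-q^{k(k-1)}+q^k .$$
*Equality holds if and only if $\mathcal F$ or $\mathcal F^\perp$ is of the form $\mathcal H(X,M)$.*

**Theorem 2.** *There is an absolute constant $C$ such that the following holds whenever $2\le t\le k-2$ and $q^k\ge C$. Every strongly non-trivial $t$-intersecting family $\mathcal F\subseteq{V\brack k}$ satisfies $|\mathcal F|\le h$. If equality holds, then $\mathcal F$ or $\mathcal F^\perp$ is of the form $\mathcal H(X,M)$ or $\mathcal A_1(Z)$.*

**Theorem 3.** *For every $\varepsilon>0$ there is $C_\varepsilon$ such that the following holds whenever $2\le t\le k-2$ and $q^k\ge C_\varepsilon$. If $\mathcal F\subseteq{V\brack k}$ is $t$-intersecting, then either $\mathcal F\subseteq\mathcal A_j(Z)$ for some $Z$ and some $1\le j\le s-1$, or a single star or dual star contains all but at most $\varepsilon h$ members of $\mathcal F$.*

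Theorem 1 has no exceptional parameters. Theorem 2 assumes no relation between $q$, $k$ and $t$, but it leaves finitely many triples with $t\geq2$ open. We have not computed $C$.

The proof of Theorem 1 uses an exact fourth-moment identity, in the spirit of the moment estimates on Grassmann graphs in [12]. The proof of Theorem 3 combines covers [1, 4] and peeling [11, 13], applied to both $\mathcal F$ and $\mathcal F^\perp$, with matrices of Frankl–Wilson type [8]. The idea of using eigenvalues to find a member with many neighbours appears, for $t=1$, in [10].

## 2. Preliminaries

A *point* is a 1-subspace. We write $\mathcal F_S=\{F\in\mathcal F:S\subseteq F\}$. Put $\theta=q/(q-1)\le2$ and $\varphi_b=\prod_{i=1}^b(1-q^{-i})$. We use the following estimates freely:
$$q^{b(a-b)}\le{a\brack b}\le \frac{q^{b(a-b)}}{\varphi_b},\qquad \varphi_b>1-q^{-1}-q^{-2}\ge\frac14,\qquad [a+1]\le\theta q^a .$$

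Two $k$-subspaces are *neighbours* if they meet in dimension $k-1$. Let $A$ be the adjacency matrix of this relation on ${V\brack k}$, and let $K$ be the adjacency matrix of the relation $F\cap G=0$. For functions on ${V\brack k}$ we use the inner product $\langle f,g\rangle=\mathbb E(fg)$, with the uniform measure. We need two known facts.

**Fact A** ([3, §9.3], [8]). The real functions on ${V\brack k}$ have an orthogonal decomposition $U_0\oplus\dots\oplus U_k$ such that $K$ and $A+[k]I$ act on $U_i$ as the scalars
$$(-1)^iq^{k^2-ki+\binom i2}\qquad\text{and}\qquad \gamma_i=q^i[k-i][k-i+1],$$
respectively. The space $U_0$ consists of the constants. The space $U_1$ consists of the functions $F\mapsto\sum_{p\subseteq F}g(p)$, where $g$ is a function on the points with sum zero. Moreover, if $\dim(F\cap G)=l$, then exactly $q^{2k-2l+1}[l]^2$ neighbours of $G$ meet $F$ in dimension $l-1$.

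**Fact B** ([15, Proposition 3.4]). In a $(2k-1)$-dimensional space, join a $(k-1)$-subspace to a $k$-subspace if they are complementary. This regular bipartite graph has degree $q^{k(k-1)}$ and second singular value $q^{k(k-1)-(2k-1)/2}$. By the expander mixing lemma, sets of densities $a$ and $b$ on the two sides with no edge between them therefore satisfy
$$ab\le q^{1-2k}(1-a)(1-b).$$

## 3. Proof of Theorem 1

Let $t=1$ and $k\ge4$. Put $Q=q^k$, $x=1/q$ and $N={2k-1\brack k-1}$, so that ${2k\brack k}=(Q+1)N$.

Suppose that $\mathcal F$ is intersecting and strongly non-trivial, that $|\mathcal F|\ge N-q^{k(k-1)}+Q$, and that neither $\mathcal F$ nor $\mathcal F^\perp$ lies in a family $\mathcal H(X,M)$. It suffices to derive a contradiction. These assumptions are invariant under duality.

Put $\alpha=|\mathcal F|/N$ and
$$\eta=\frac{q^{k(k-1)}}N=\prod_{i=1}^{k-1}\frac{1-x^i}{1-x^{k+i}} .$$
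The product of the denominators exceeds $1-x^3$. Hence
$$1-x-x^2<\eta<(1-x)(1-x^2),\qquad \alpha>1-\eta>\alpha_0:=x+x^2-x^3. \tag{1}$$
When $(q,k)=(2,4)$, we have $N=11811$, $|\mathcal F|\ge7731$ and $\alpha>0.6545$.

For each point $p$ define
$$d(p)=\frac{|\mathcal F_p|}{|\mathcal F|},\qquad g(p)=d(p)-\frac1{Q+1}.$$
Define $d^*$ and $g^*$ in the same way from $\mathcal F^\perp$. Both $g$ and $g^*$ have sum zero. The sum $\sum_p d(p)^2$ is the average of $[\dim (F\cap G)]$ over $F,G\in\mathcal F$, so it is invariant under duality. We may therefore put
$$\sigma=\sum_p g(p)^2=\sum_p g^*(p)^2,\qquad T=\sum_p g(p)^4,\qquad T^*=\sum_p g^*(p)^4 .$$

For a subspace $S$ let $Y(S)=\sum_{p\subseteq S}g(p)$. The average of $Y$ over $\mathcal F$ is $\sum_p d(p)g(p)=\sigma$. By convexity,
$$\alpha\sigma^4\le(Q+1)\,\mathbb E Y^4, \tag{2}$$
where the expectation is over all $k$-subspaces. We show that $g$ and $g^*$ are uniformly small, that $\sigma$ is large, and that these facts contradict (2).

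### 3.1 All degrees are small

**Lemma 4.** *For every point $p$ we have $|g(p)|,|g^*(p)|\le\delta$, where $\delta=q/(q^2+q-1)$ if $q\ge3$, and $\delta=0.287$ if $q=2$. In particular $T,T^*\le\delta^2\sigma$.*

*Proof.* Since $g(p)\ge-1/(Q+1)\ge-\delta$, by duality it suffices to bound $g(p)$ from above. Put $a=|\mathcal F_p|/N$ and
$$\mathcal B=\{(G+p)/p: G\in\mathcal F\setminus\mathcal F_p\}.$$
For $F\in\mathcal F_p$, the space $F/p$ meets every member of $\mathcal B$ non-trivially. Each member of $\mathcal B$ arises from at most $Q$ spaces $G$. Fact B gives
$$a(\alpha-a)\le q^{1-k}(1-a). \tag{3}$$

The family $\mathcal B$ is non-empty, and $\mathcal B=\{M/p\}$ would imply $\mathcal F\subseteq\mathcal H(p,M)$. So $\mathcal B$ has distinct members $B_1,B_2$.

The complements of $B_1$ are the kernels of the $q^{k(k-1)}$ projections $\psi:V/p\to B_1$. Choose a hyperplane $B'$ of $B_2$ containing $B_1\cap B_2$, and choose $v\in B_2\setminus B'$. Then $v\notin B_1+B'$. For a random $\psi$, the vector $\psi(v)$ is therefore uniform in $B_1$ and independent of $\psi|_{B'}$. So $\psi|_{B_2}$ is singular with probability at least $x$. It follows that at least $(1+x)q^{k(k-1)}$ subspaces are complementary to $B_1$ or to $B_2$. Thus
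$$a\le1-(1+x)\eta. \tag{4}$$

*Case $q\ge3$.* By (1) and (3), $a(\alpha_0-a)\le x^3(1-a)$, which rearranges to $(a-x)(a-x^2)\ge0$. By (1) and (4), $a<2x^2+x^3<x$. Hence $a\le x^2$, and $d(p)\le x^2/\alpha_0=\delta$.

*Case $q=2$, $k\ge5$.* By (1) and (4), $\alpha-a>\eta/2>1/8$, so (3) gives $a<1/3$. Then $\alpha-a>5/8-1/3=7/24$, and (3) gives $a<3/17$. Hence $d(p)<24/85<\delta$.

*Case $q=2$, $k=4$.* Here (4) gives $a<1/2$, and (3) gives $a^2-0.7795a+0.125\ge0$. This quadratic is negative at $0.226$ and at $1/2$. Hence $a<0.226$, and $g(p)<0.226/0.6545-1/17<\delta$. ∎

### 3.2 The second moment

**Lemma 5.** *We have $\sigma>0.96$ if $q\ge3$, $\sigma>0.92$ if $q=2$ and $k\ge5$, and $\sigma>0.873$ if $(q,k)=(2,4)$.*

*Proof.* A random $k$-subspace contains a given $r$-subspace with probability
$$\pi_r=\prod_{i=0}^{r-1}\frac{Q-q^i}{Q^2-q^i}.$$
Put $\kappa=\pi_1-\pi_2=\frac{Q(Q-1)}{(Q+1)(Q^2-q)}$. Let $f$ be the indicator function of $\mathcal F$, and let $\mu=\mathbb Ef=\alpha/(Q+1)$.

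If $Y'\in U_1$ arises from a function $g'$ with sum zero, then
$$\langle Y,Y'\rangle=\kappa\sum_p g(p)g'(p),\qquad \langle f,Y'\rangle=\mu\sum_p g(p)g'(p).$$
So the projection of $f$ to $U_1$ is $f_1=(\mu/\kappa)Y$, and $\|f_1\|^2=\mu^2\sigma/\kappa$.

On each $U_i$ with $i\ge2$, the eigenvalue of $q^{-k^2}K$ is at least $-q^3Q^{-3}$. Since $\langle f,Kf\rangle=0$, we obtain
$$0\ge\mu^2-Q^{-1}\|f_1\|^2-q^3Q^{-3}\big(\mu-\mu^2-\|f_1\|^2\big).$$
Equivalently,
$$\sigma\ge\frac{Q^2(Q-1)}{(Q+1)(Q^2-q)}\cdot\frac{1-q^3Q^{-3}(\mu^{-1}-1)}{1-q^3Q^{-2}} .$$

For $(q,k)=(2,4)$ we have $\mu^{-1}<26$, so $\sigma>\frac{3840}{4318}\cdot\frac{487}{496}>0.873$. In general $\mu^{-1}<q(Q+1)$, so
$$\sigma>\frac{Q-1}{Q+1}\Big(1-\frac{q^4(Q+1)}{Q^3}\Big).$$
This exceeds $0.96$ when $Q\ge q^4\ge81$. It exceeds $0.92$ when $q=2$ and $Q\ge32$. ∎

### 3.3 The fourth moment

Let $T_r$ be the sum of $g(p_1)g(p_2)g(p_3)g(p_4)$ over all ordered quadruples of points that span an $r$-subspace. Then $T_1=T$ and $T_1+T_2+T_3+T_4=0$.

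**Lemma 6.** *We have*
$$(Q+1)\,\mathbb EY^4=c_1(T+T^*)+c_2\big(T_2+[3]T\big),$$
*where*
$$c_1=\frac{Q^3(Q-1)(Q-q^2)}{(Q+q)(Q^2-q)(Q^2-q^3)}<1,\qquad c_2=\frac{Q^2(Q-1)(Q-q)}{(Q+q)(Q^2-q)(Q^2-q^3)}<\frac1Q .$$

*Proof.* For a hyperplane $H$ of $V$ we have $\sum_{p\subseteq H}d(p)=[k-1]+q^{k-1}d^*(H^\perp)$. Hence
$$Y(H)=q^{k-1}g^*(H^\perp). \tag{5}$$
Summing fourth powers over all hyperplanes gives
$$q^{4k-4}T^*=\sum_{r=1}^4[2k-r]\,T_r=q^{2k-4}\big([3]T_1+[2]T_2+T_3\big).$$
Therefore
$$T_1+T_2+T_3=Q^2T^*-(q^2+q)T_1-qT_2. \tag{6}$$

Put $e_r=(Q+1)(\pi_r-\pi_{r+1})$. Explicitly,
$$e_1=\frac{Q(Q-1)}{Q^2-q},\qquad e_2=\frac{e_1}{Q+q},\qquad e_3=e_2\,\frac{Q-q^2}{Q^2-q^3}.$$
Since $\mathbb EY^4=\sum_r\pi_rT_r$ and $\sum_r T_r=0$,
$$(Q+1)\mathbb EY^4=e_1T_1+e_2(T_1+T_2)+e_3(T_1+T_2+T_3).$$
Now substitute (6). The coefficient of $T^*$ is $Q^2e_3=c_1$. That of $T_2$ is $e_2-qe_3=c_2$. That of $T_1$ is $e_1+e_2-(q^2+q)e_3=c_1+[3]c_2$.

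The bounds on $c_1$ and $c_2$ follow from $Q(Q-1)\le Q^2-q$ and $Q(Q-q^2)\le Q(Q-q)\le Q^2-q^3$. ∎

Sorting quadruples by their pattern of repeated points gives
$$T_2=-4T+3(\sigma^2-T)+6\Lambda+\Lambda'. \tag{7}$$
Here $\Lambda=\sum g(p_1)^2g(p_2)g(p_3)$ and $\Lambda'=\sum g(p_1)g(p_2)g(p_3)g(p_4)$, where both sums run over ordered tuples of distinct points lying in a common 2-subspace. The inequality $yz\le(y^2+z^2)/2$ gives
$$\Lambda\le(q-1)(\sigma^2-T),\qquad \Lambda'\le(q-1)(q-2)(\sigma^2-T).$$
Hence $T_2+[3]T\le(q^2+3q-1)\sigma^2$. By (2) and Lemmas 4 and 6,
$$\alpha\le\frac{2\delta^2}{\sigma^3}+\frac{q^2+3q-1}{Q\sigma^2}. \tag{8}$$

### 3.4 The contradiction

*Case $q\ge3$.* Divide (8) by $\alpha_0=(q^2+q-1)/q^3$, and use Lemma 5 and $Q\ge q^4$. We get
$$1<\frac{2q^5}{0.96^3\,(q^2+q-1)^3}+\frac1{0.96^2}\Big(\frac1q+\frac2{q^2+q-1}\Big).$$
Both terms decrease with $q$. At $q=3$ they are less than $0.42$ and $0.56$, respectively. This is a contradiction.

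*Case $q=2$, $k\ge5$.* Here (8) gives
$$\frac58<\frac{2\cdot0.287^2}{0.92^3}+\frac9{32\cdot0.92^2}<0.55,$$
which is again a contradiction.

*Case $q=2$, $k=4$.* We need a better bound on $\Lambda$. Identify points with non-zero vectors of $\mathbb F_2^8$, and put $g(0)=g^*(0)=0$. By (5),
$$g^*(\xi)=\frac1{16}\sum_v(-1)^{v\cdot\xi}g(v),$$
so $g^*$ is the unitary Fourier transform of $g$. Consequently
$$\Lambda=\sum_{v,w}g(v)^2g(w)g(v+w)=\sum_{v,\xi}(-1)^{v\cdot\xi}g(v)^2g^*(\xi)^2=\sigma^2-2R,$$
where $R=\sum_{v\cdot\xi=1}g(v)^2g^*(\xi)^2$.

For fixed $v\ne0$ there are 128 vectors $\xi$ with $v\cdot\xi=1$, and the sum of $g^*$ over them is $-8g(v)$. The same holds with $g$ and $g^*$ interchanged. Therefore
$$0\le\sum_{v\cdot\xi=1}\big(16g(v)g^*(\xi)+g(v)^2+g^*(\xi)^2\big)^2=258R-128(T+T^*).$$
This gives $\Lambda\le\sigma^2-\frac{128}{129}(T+T^*)$.

For $q=2$ we have $\Lambda'=0$, so (7) reads $T_2+7T=3\sigma^2+6\Lambda$. Also $Nc_1=7680$ and $Nc_2=560$. By (2) and Lemma 6,
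$$|\mathcal F|\sigma^4\le7680(T+T^*)+560(3\sigma^2+6\Lambda)\le5040\sigma^2+4350(T+T^*).$$
Lemmas 4 and 5 now give
$$|\mathcal F|\le\frac{5040}{0.873^2}+\frac{8700\cdot0.287^2}{0.873^3}<6614+1078<7731 .$$
This contradiction proves Theorem 1. ∎

## 4. Tools for general t

In the rest of the paper $2\le t\le k-2$. **All constants implied by $O(\cdot)$ are absolute.** Two $k$-subspaces are called *far* if they meet in dimension exactly $t$.

### 4.1 Two spectral bounds

**Lemma 7.** *Let $\mathcal R\subseteq{V\brack k}$ be $t$-intersecting.*

*(a) If every member has at most $D$ neighbours in $\mathcal R$, then $|\mathcal R|\le16q^{ks-s}(3+Dq^{1-k})$.*

*(b) If every member is far from at most $D$ members of $\mathcal R$, then $|\mathcal R|\le4D+16q^{ks-k}$.*

*Proof.* The numbers $\gamma_i$ of Fact A are non-negative and decreasing. They satisfy $\gamma_l\le q^{-l}\gamma_0$ and $\gamma_0-\gamma_l=[l][2k+1-l]$. For $a\in\{t-1,t\}$ define
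$$P_a=q^{-k^2}K\prod_{l=1}^a\frac{A+([k]-\gamma_l)I}{\gamma_0-\gamma_l}.$$

Passing from $G$ to a neighbour changes $\dim(F\cap G)$ by at most one. So $P_a(F,G)=0$ if $\dim(F\cap G)>a$. If $\dim(F\cap G)=a$, only the term $KA^a$ contributes, and Fact A gives
$$P_a(F,G)=q^{-k^2}\prod_{l=1}^a\frac{q^{2k-2l+1}[l]^2}{[l][2k+1-l]}\le q^{-k^2}.$$

The eigenvalue of $P_a$ is $1$ on $U_0$ and $0$ on $U_1,\dots,U_a$. For $i>a$, its absolute value on $U_i$ is at most
$$q^{\binom i2-ki}\prod_{l=1}^a\frac{q^{-l}}{1-q^{-l}}\le4q^{\binom i2-\binom{a+1}2-ki}.$$
The last expression decreases with $i$. It equals $4q^{-k(a+1)}$ at $i=a+1$, and $4q^{-k(a+1)-(k-a-1)}$ at $i=a+2$.

Assume $\mathcal R\ne\emptyset$. Let $f$ be its indicator function, with components $f_i\in U_i$, and put $\rho_i=\|f_i\|^2/\|f\|^2$. Then $\sum_i\rho_i=1$ and $\rho_0\ge\frac14q^{-k^2}|\mathcal R|$.

(a) From $\langle f,P_{t-1}f\rangle=0$ we get $\rho_0\le4q^{-kt}(\rho_t+q^{-s})$. So $|\mathcal R|\le16q^{ks}(\rho_t+q^{-s})$. On the other hand,
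$$q^{k+s-1}\rho_t\le\gamma_t\rho_t\le\sum_i\gamma_i\rho_i\le D+[k]\le D+2q^{k-1}.$$
Combining these inequalities proves (a).

(b) We have $q^{-k^2}D\ge\langle f,P_tf\rangle/\|f\|^2\ge\rho_0-4q^{-k(t+1)}$, which gives (b). ∎

### 4.2 Covers

Let $\mathcal G$ be a $t$-intersecting family of $(t+j)$-subspaces, where $j\le s$. A *cover* of $\mathcal G$ is a subspace meeting every member in dimension at least $t$. The next lemma is standard; compare [4, 11, 14].

**Lemma 8.**

*(a) If $S$ is not a cover, then $\mathcal G_S$ is a union of at most $[j+1]$ families $\mathcal G_{S'}$ with $S'\supset S$ and $\dim S'=\dim S+1$.*

*(b) Let $0\le r\le j$. Among the members of $\mathcal G$ that contain no cover of dimension less than $t+j-r$, at most $[j+1]^{j-r}{k+s-j+r\brack r}$ contain any given $t$-subspace.*

*(c) If $\mathcal G$ is maximal, then any two covers of dimension at most $t+j$ meet in dimension at least $t$.*

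*Proof.* (a) Take $G\in\mathcal G$ with $\dim(G\cap S)<t$, and a $(j+1)$-subspace $E\subseteq G$ with $E\cap S=0$. Every member of $\mathcal G$ contains a point $p$ of $E$. Use the spaces $S'=S+p$.

(b) A subspace of dimension less than $t+j-r$ that lies in one of these members is not a cover. Apply (a) $j-r$ times. Then count all $(t+j)$-subspaces through each resulting $(t+j-r)$-subspace.

(c) Let $S,S'$ be such covers. Since $2(t+j)\le2k$, there is a $(t+j)$-subspace $G\supseteq S$ with $G\cap S'=S\cap S'$. By maximality $G\in\mathcal G$, so $\dim(G\cap S')\ge t$. ∎

For $j=s$, the bound in (b) is at most
$$\Delta_r:=4(\theta q^{-t})^{s-r}q^{ks}.$$

For a $t$-intersecting family $\mathcal F\subseteq{V\brack k}$ and $0\le r\le s-1$, let $\mathcal F^{(r)}$ be the set of members that contain a cover of $\mathcal F$ of dimension $k-r-1$. Define the *$r$-core* of $\mathcal F$ to be
$$\{F\in\mathcal F: F\notin\mathcal F^{(r)}\text{ and }F^\perp\notin(\mathcal F^\perp)^{(r)}\}.$$
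By Lemma 8(b), every star and every dual star contains at most $\Delta_r$ members of the $r$-core.

### 4.3 Members outside the core

**Lemma 9.** *Let $\mathcal F\subseteq{V\brack k}$ be a maximal $t$-intersecting family that lies in no $\mathcal A_j(Z)$ with $1\le j\le s-1$. Then some star contains all but $O(q^{ks}\Sigma_r)$ members of $\mathcal F^{(r)}$, where*
$$\Sigma_r=\sum_{j=1}^{s-r-1}\theta^jq^{-j(s-j)-\max\{0,\,t+1-j\}} .$$

*Proof.* Using Lemma 8(c), choose maximal $t$-intersecting families $\mathcal G_j$ of $(t+j)$-subspaces for $j=s-r-1,\dots,0$, as follows. The first contains all $(k-r-1)$-dimensional covers of $\mathcal F$. Each subsequent family $\mathcal G_{j-1}$ contains all $(t+j-1)$-dimensional covers of $\mathcal G_j$. The last has the form $\mathcal G_0=\{X\}$.

Let $\mathcal W_j$ consist of the members of $\mathcal G_j$ that contain no smaller cover of $\mathcal G_j$. Every member of $\mathcal F^{(r)}$ contains $X$ or a member of some $\mathcal W_j$ with $j\ge1$. Fix $j\geq1$ with $\mathcal W_j\ne\emptyset$. We count the members of $\mathcal F$ containing some $W\in\mathcal W_j$. Each $W$ lies in $O(q^{k(s-j)})$ subspaces of dimension $k$.

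Take $G\in\mathcal W_j$. No hyperplane of $G$ is a cover of $\mathcal G_j$, so some $G'\in\mathcal G_j$ has $\dim(G\cap G')=t$. Put $Z=G+G'$, which has dimension $t+2j$.

*Spaces $W\not\subseteq Z$.* Choose a $t$-subspace $S\subseteq W\cap G$. If $S+(G\cap G')=G$, then $W+G'$ properly contains $Z$, contradicting $\dim(W\cap G')\ge t$. So $S$ lies in one of the $[j]$ hyperplanes of $G$ through $G\cap G'$. The number of possible $S$ is therefore at most
$$\min\Big\{{t+j\brack t},\ [j]{t+j-1\brack t}\Big\}=O\big(q^{tj-\max\{0,t+1-j\}}\big).$$
By Lemma 8(b), each $S$ lies in at most $[j+1]^j\le\theta^jq^{j^2}$ members of $\mathcal W_j$. Since $tj+j^2+k(s-j)=ks-j(s-j)$, these spaces $W$ contribute $O(q^{ks})$ times the $j$-th term of $\Sigma_r$.

*Spaces $W\subseteq Z$.* Choose $F'\in\mathcal F\setminus\mathcal A_j(Z)$, and a $(t+j-1)$-subspace $E$ with $F'\cap Z\subseteq E\subseteq Z$.

If $\dim(W\cap F')\ge t$, then $W+E\ne Z$. The number of such $W$ is at most $[j+1]{t+2j-1\brack j-1}=O(q^{j(t+j)-t})$.

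Each of the other $O(q^{j(t+j)})$ spaces $W$ fails to be a cover of $\mathcal F$. By Lemma 8(a), it satisfies $|\mathcal F_W|\le[s+1]{k+s-j-1\brack s-j-1}=O(q^{k(s-j)-t})$.

The spaces $W\subseteq Z$ thus contribute $O(q^{ks-j(s-j)-t})$, which is also within the required bound. Summing over $j$ completes the proof. ∎

### 4.4 The core is small

**Lemma 10.** *Let $\mathcal R$ be the $r$-core of a $t$-intersecting family $\mathcal F\subseteq{V\brack k}$, and put $\beta=|\mathcal R|q^{-ks}$.*

*(a) For $2\le m\le s$, we have $\beta=O\big(q^{m-1-s}+m\theta^sq^{-t(m-r)}\big)$.*

*(b) If $r=0$, then $\beta=O\big(q^{-s}+\theta^sq^{-2t}\big)$.*

*(c) If $t\ge s/2$, then $\beta=O\big(q^{-k}+\theta^sq^{s^2/4-t(s/2-r)}\big)$.*

*Proof.* Let $F,F'\in\mathcal F$ be far, and let $H$ be a hyperplane of $F$. We claim that
$$F\cap F'\subseteq H,\quad\text{or every member of }\mathcal F_H\text{ lies in }F+F'. \tag{9}$$
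Indeed, if $F\cap F'\not\subseteq H$, then $H+F'=F+F'$ has dimension $k+s$. For $G\in\mathcal F_H$, the space $G+F'$ contains $H+F'$ and has dimension at most $k+s$. This proves (9).

(a) For $F\in\mathcal R$ and a hyperplane $H$ of $F$, let $E_H$ be the sum of all members of $\mathcal R_H$. Call $H$ *heavy* if $\dim E_H\ge k+m$. Call $F$ *rich* if it has heavy hyperplanes $H_1,\dots,H_m$ whose intersection has dimension $k-m$.

Suppose that $F$ is rich and that $F'\in\mathcal R$ is far from $F$. By (9), either $F\cap F'$ is a $t$-subspace of $H_1\cap\dots\cap H_m$, or $F+F'$ is a subspace of codimension $t$ containing some $E_{H_i}$. So all such $F'$ lie in a union of at most $(m+1){k-m\brack t}$ stars and dual stars. Applying Lemma 7(b) to the rich members shows that their number is at most
$$4(m+1){k-m\brack t}\Delta_r+16q^{ks-k}=O\big(q^{ks}(m\theta^sq^{-t(m-r)}+q^{-k})\big). \tag{10}$$

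If $F$ is not rich, it has at most $[m-1]$ heavy hyperplanes. Each of these lies in at most $q[k]$ neighbours of $F$. Every other hyperplane of $F$ lies in at most $[m]-1=q[m-1]$ neighbours belonging to $\mathcal R$. So $F$ has at most $2q[k][m-1]=O(q^{k+m-2})$ neighbours in $\mathcal R$. By Lemma 7(a), there are $O(q^{ks+m-1-s})$ members that are not rich. This proves (a).

(b) Take $m=2$. Discard every $F$ such that $F$ is rich in $\mathcal R$ or $F^\perp$ is rich in $\mathcal R^\perp$. The number discarded is at most twice the bound (10).

Let $F$ be a remaining member. Since $r=0$, no hyperplane of $F$ is a cover of $\mathcal F$. Hence some $F'\in\mathcal F$ is far from $F$. Also, by Lemma 8(a), each hyperplane of $F$ lies in at most $[s+1]$ members of $\mathcal F$.

By (9), each neighbour $G\in\mathcal R$ of $F$ satisfies $G\supseteq F\cap F'$ or $G\subseteq F+F'$. There are $[s]$ hyperplanes of $F$ through $F\cap F'$, and at most one is heavy. So there are at most $[s+1]+q[s]$ neighbours of the first kind. By duality the same bound holds for the second kind. Lemma 7(a) with $D=O(q^s)$ shows that $O(q^{ks-s})$ members remain. This proves (b).

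(c) If $\mathcal R$ has no far pair, apply Lemma 7(b) with $D=0$. Otherwise we count relative to a fixed far pair $F,F'\in\mathcal R$, as is also done in [14]. For $G\in\mathcal R$,
$$\dim\big(G\cap(F+F')\big)\ge2t-\dim(F\cap F'\cap G).$$
Since $\dim(F+F')=k+s$, it follows that
$$\dim(F\cap F'\cap G)+\dim(F^\perp\cap F'^\perp\cap G^\perp)\ge2t-s .$$
So one of the two summands is at least $t-e$, where $e=\lfloor s/2\rfloor$.

If it is the first, then $G$ contains a $t$-subspace of $F$ that meets $F\cap F'$ in dimension at least $t-e$. The number of such $t$-subspaces is at most ${t\brack e}{s+e\brack e}=O(q^{ts/2+s^2/4})$. Each lies in at most $\Delta_r$ members of $\mathcal R$. The second case is dual, and (c) follows. ∎

## 5. Proofs of Theorems 3 and 2

Count the members of $\mathcal H(X,M)$ that contain $X$ and meet $M$ in dimension exactly $t+1$, and the members of $\mathcal A_1(Z)$ that meet $Z$ in dimension exactly $t+1$. This gives
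$$h_{\mathcal H}\ge[s+1]q^{s(s-1)}{k-1\brack s-1}\ge q^{ks-t},\qquad h_{\mathcal A}\ge[t+2]q^{s-1}{k+s-2\brack s-1}\ge q^{ks-s+1}. \tag{11}$$
Thus $h\ge q^{ks-u}$, where $u=\min\{t,s-1\}$.

### Proof of Theorem 3

Suppose that, for some fixed $\varepsilon$, there is a sequence of counterexamples $\mathcal F$ with $q^k\to\infty$. We may enlarge each one to a maximal $t$-intersecting family. Lemma 9 then applies to both $\mathcal F$ and $\mathcal F^\perp$.

**Step 1: one star and one dual star together contain all but $o(h)$ members.** It suffices to choose $r$ so that $\Sigma_r$ and the number $\beta$ of Lemma 10 are both $o(q^{-u})$. After passing to a subsequence, one of the following cases holds.

*Case 1: $s$ is fixed and $q\to\infty$.* Take $r=0$. For $1\le j\le s-1$ we claim that
$$j(s-j)+\max\{0,t+1-j\}\ge u+1 .$$
Indeed, $j(s-j)\ge s-1\ge u$. If $j\le t$, the second summand is positive. If $j>t$, then $s-1>t\ge u$. So $\Sigma_0=o(q^{-u})$. Lemma 10(b) gives $\beta=o(q^{-u})$, since $s$ and $2t$ both exceed $u$.

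*Case 2: $s$ is fixed and $t\to\infty$.* Take $r=0$. Now $u$ is bounded, while all exponents of $q$ in $\Sigma_0$ and in Lemma 10(c) tend to $-\infty$.

*Case 3: $s\to\infty$.* Take $r=2$. The first term of $\Sigma_2$ is at most $2q^{1-k}$. Since $\theta\le q$, each term with $2\le j\le s-3$ is at most $q^{-j(s-j-1)}\le q^{6-2s}$. Hence
$$\Sigma_2\le2q^{1-k}+sq^{6-2s}=o(q^{-u}).$$

If $t\ge2s/3$, Lemma 10(c) gives $\beta=O(q^{-k}+q^{-s^2/12+7s/3})=o(q^{-u})$.

If $t<2s/3$, put $m=s-t-\lfloor s/10\rfloor$. For large $s$ we have $2\le m\le s$. By concavity on the interval $2\le t\le2s/3$, we also have
$$t(m-3)\ge t(0.9s-t-3)\ge1.8s-10 .$$
Lemma 10(a) then gives
$$q^t\beta=O\big(q^{-\lfloor s/10\rfloor}+sq^{10-0.8s}\big)=o(1).$$
This completes Step 1.

**Step 2: one of the two parts is negligible.** Suppose that $\mathcal F$ has a cover $S$ of dimension $t+j$, and that $\mathcal F^\perp$ has a cover $S'$ of dimension $t+j'$, with $j+j'<s$. By maximality, $\mathcal F$ contains every $k$-subspace of $S'^\perp$. As $\dim S'^\perp=k+s-j'$, one of these subspaces meets $S$ in dimension at most $\max\{0,t+j+j'-s\}<t$. This is impossible.

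So, after dualising if necessary, $\mathcal F^\perp$ has no cover of dimension less than $t+\lceil s/2\rceil$. By Lemma 8(b), the number of members of $\mathcal F$ in any dual star is at most
$$\Delta_{\lfloor s/2\rfloor}\le8q^{ks-t-(t-1)(\lceil s/2\rceil-1)} .$$
If $s\ge3$, then $(t-1)(\lceil s/2\rceil-1)\ge st/8\ge k/8$. If $s=2$, then $u=1$ and $t-u\ge k/4$. In both cases the bound is at most $8q^{-k/8}h=o(h)$.

A single star therefore contains all but $o(h)$ members of $\mathcal F$. This contradicts the choice of the sequence. ∎

### Proof of Theorem 2

Take $C=C_{1/50}$. Let $\mathcal F$ be strongly non-trivial and $t$-intersecting, with $|\mathcal F|\ge h$. It suffices to show that $\mathcal F$ or $\mathcal F^\perp$ lies in a family $\mathcal H(X,M)$ or $\mathcal A_1(Z)$. We consider the two alternatives in Theorem 3.

**Suppose that $\mathcal F\subseteq\mathcal A_j(Z)$.** If $j\in\{1,s-1\}$, we are done. If $2\le j\le s-2$, then
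$$|\mathcal A_j(Z)|\le{t+2j\brack j}{k+s-j\brack s-j}\le\frac{q^{ks-j(s-j)}}{\varphi_j\varphi_{s-j}} .$$
On the other hand, (11) gives
$$h_{\mathcal A}\ge\frac{q^{ks-s+1}}{\varphi_1\varphi_{s-1}}\,(1-q^{-t-2})\prod_{i=k}^{k+s-2}(1-q^{-i})\ge\frac34\cdot\frac{q^{ks-s+1}}{\varphi_1\varphi_{s-1}} .$$
We have $\varphi_{s-1}\le\varphi_{s-j}$, $\ \varphi_1/\varphi_j\le(4/3)^{j-1}$ and $j(s-j)-(s-1)\ge j-1$. Hence
$$|\mathcal A_j(Z)|/h_{\mathcal A}\le\tfrac43\big(\tfrac23\big)^{j-1}<1,$$
contradicting $|\mathcal F|\ge h$.

**Otherwise, up to duality, $|\mathcal F\setminus\mathcal F_X|\le h/50$ for some $t$-subspace $X$.** Let $\mathcal M$ be the set of $(k+1)$-subspaces $M$ such that $X\subset M\subseteq X+G$ for some $G\in\mathcal F\setminus\mathcal F_X$. This set is non-empty. For such $M$ and $G$, and any $F\in\mathcal F_X$, we have $F+M\subseteq F+G$. Therefore
$$\dim(F\cap M)\ge t+1\qquad(F\in\mathcal F_X,\ M\in\mathcal M). \tag{12}$$

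If $\mathcal M=\{M\}$, then $X+G=M$ for all $G\in\mathcal F\setminus\mathcal F_X$. So $\mathcal F\subseteq\mathcal H(X,M)$, and we are done.

Suppose instead that $\mathcal M$ has distinct members $M_1,M_2$, and put $E_i=M_i/X$. At least $q^s$ points $p$ of $E_1$ lie outside $E_2$. Fix one, and choose a uniformly random $s$-subspace of $V/X$ through $p$. Modulo $p$, it contains any given point with probability $[s-1]/[k+s-1]<q^{-k}$. Since $t\ge2$, the images of $E_1$ and $E_2$ together contain at most $[s]+[s+1]\le\frac34q^k$ points. So with probability at least $1/4$, the random subspace meets $E_1$ exactly in $p$ and meets $E_2$ trivially.

It follows that at least $\frac14q^sq^{k(s-1)}=\frac14q^{ks-t}$ members of $\mathcal H(X,M_1)$ meet $M_2$ exactly in $X$. By (12), these are absent from $\mathcal F_X$, and $\mathcal F_X\subseteq\mathcal H(X,M_1)$. Moreover,
$$h_{\mathcal H}\le[s+1]{k+s-1\brack s-1}+[k+1]\le10q^{ks-t}.$$
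Hence $|\mathcal F_X|\le\frac{39}{40}h_{\mathcal H}$, and
$$|\mathcal F|\le\Big(\frac{39}{40}+\frac1{50}\Big)h<h .$$
This contradiction completes the proof. ∎
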